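# Max-linear networks are identifiable under unknown measurement error

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a connected recursive max-linear model with at least three nodes is identifiable when every node is observed with an independent error of unknown distribution. The observed law determines the minimum DAG. Up to the choice of units, it also determines the weights, the innovation laws and the error laws. The innovations need no densities, moments or tail conditions, and the errors need only have characteristic functions that vanish on no interval. The result is false for two nodes. Under a mild nondegeneracy condition it extends to any number of hidden variables. For Fréchet innovations with an unknown common tail index, we give an explicit estimator that recovers an arbitrary minimum DAG and estimates its weights at the optimal rate $n^{-1/2}$.

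## 1. Introduction

We work on the logarithmic scale. A *recursive max-linear vector* [6] on a DAG with nodes $1,\dots,d$ satisfies
$$X_i=Z_i\vee\max_{j\in\mathrm{pa}(i)}(\gamma_{ji}+X_j).$$
The innovations $Z_i$ are independent, with continuous, strictly increasing distribution functions on $\mathbb R$. These are exactly the assumptions of Gissibl, Klüppelberg and Lauritzen [7]. The solution is
$$X_i=\max_\ell\,(b_{\ell i}+Z_\ell),\tag{1}$$
where $b_{ii}=0$ and $b_{\ell i}$ is the largest weight of a path from $\ell$ to $i$, or $-\infty$ if there is none. The *minimum DAG* has an edge $j\to i$ exactly when $b_{ji}>\max_{k\ne i,j}(b_{jk}+b_{ki})$. Other edges have no effect on $X$.

By [7, Theorem 3.1], the law of $X$ determines $b$ and the innovation laws. The estimators in [7] rely on exact ties and sharp support boundaries, both of which noise destroys. The authors observe that real data will never follow the model exactly, and call for a theory with noise. We study the model
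$$Y=X+\varepsilon,\tag{2}$$
where $\varepsilon_1,\dots,\varepsilon_d$ are independent of each other and of $X$. Their laws are unknown and may differ. On the original scale this is multiplicative measurement error.

### Previous results

The strongest results we know for noisy max-linear networks are the following.

* Buck and Klüppelberg [3] identify the minimum DAG under i.i.d. *one-sided* noise that propagates along the edges. One-sidedness preserves the support boundaries.
* Tran, Buck and Klüppelberg [16] pose the recovery of the graph in (2), for root-directed *trees*, as the Extremal River Problem. They prove consistency for i.i.d. Gumbel innovations and i.i.d. symmetric noise with lighter tails than the signal.
* Adams, Ferry and Yoshida [1] estimate weights under Gaussian noise when the DAG is *known*.

Methods based on extremes [8, 9, 11], including those allowing hidden nodes [2, 13], assume regularly varying innovations and do not treat (2).

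General deconvolution theorems do not settle the question. Kotlarski's lemma [12] needs two measurements of the same variable. Schennach and Hu [15] need one latent variable to be a function of the other. Gassiat, Le Corff and Lehéricy [5] allow arbitrary noise but need a signal with lighter than Gaussian tails, which excludes the Gumbel law. Even in linear non-Gaussian models, measurement error in general leaves the DAG only partly identified [4, 17].

## 2. Results

We compare two models of the form (2) with
$$X+\varepsilon\overset d=\tilde X+\tilde\varepsilon,\tag{3}$$
and assume **one** of the following.

* **(N)** None of the $\varepsilon_i,\tilde\varepsilon_i$ has a characteristic function that vanishes on an open interval.
* **(M)** The errors are arbitrary, and $\mathbb Ee^{\delta\|X\|}+\mathbb Ee^{\delta\|\tilde X\|}<\infty$ for some $\delta>0$.

Replacing $(X,\varepsilon)$ by $(X+h,\varepsilon-h)$ never changes $Y$. We show that this change of units is the only ambiguity.

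**Theorem 1.** *Let $X,\tilde X$ be recursive max-linear vectors satisfying (3), and assume (N) or (M). Suppose that $d\ge3$ and that the DAG of $X$ is connected. Then the two minimum DAGs are equal, and there is $h\in\mathbb R^d$ such that*
$$\tilde b_{ji}=b_{ji}+h_i-h_j,\qquad \tilde Z_i\overset d=Z_i+h_i,\qquad\tilde\varepsilon_i\overset d=\varepsilon_i-h_i .$$
*If all errors have mean zero, then $h=0$.*

For a disconnected DAG the components are identifiable (Section 3), and the theorem applies to each component with at least three nodes.

### Hidden variables

Call $X$ *max-linear* if it has the form (1) with $b_{\ell i}\in[-\infty,\infty)$ and any finite number of independent *factors* $Z_\ell$. The factors again have continuous, strictly increasing distribution functions. This class contains every subvector of a recursive max-linear vector.

Factor $\ell$ *loads on* node $i$ if $b_{\ell i}>-\infty$. We discard factors that load on no node, and merge factors whose rows $b_{\ell\cdot}$ differ by a constant.

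For $i\neq j$, write $i\sim j$ if some factor loads on both. This defines the *dependence graph*. The *leading factors* of such a pair $(i,j)$ are the common factors that maximize $b_{\ell j}-b_{\ell i}$. We use the following condition.

* **(R)** Either the dependence graph is not complete, or there is a pair $i\sim j$ such that any two of its leading factors $\ell,m$ satisfy $\mathbb P(b_{\ell i}+Z_\ell>x)\asymp\mathbb P(b_{mi}+Z_m>x)$ as $x\to\infty$.

Condition (R) holds whenever some pair has a single leading factor. In particular, it holds for almost every choice of the finite entries of $b$, whatever the factor laws. It holds for every $b$ under the usual assumption that the $e^{Z_\ell}$ are i.i.d. and regularly varying.

**Theorem 2.** *Let $X,\tilde X$ be max-linear vectors satisfying (3), and assume (N) or (M). Suppose that $d\ge3$, that the dependence graph of $X$ is connected, and that $X$ satisfies (R). Then for some $h\in\mathbb R^d$,*
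$$\tilde X\overset d=X+h,\qquad\tilde\varepsilon\overset d=\varepsilon-h.$$
*Moreover, the numbers of factors agree. After relabelling the factors, there are constants $g_\ell$ with $\tilde b_{\ell i}=b_{\ell i}+h_i-g_\ell$ and $\tilde Z_\ell\overset d=Z_\ell+g_\ell$.*

Condition (R) is not imposed on the competing model $\tilde X$. The assumption $d\ge3$ cannot be removed from either theorem.

**Proposition 3.** *There are recursive models on $1\to2$ and on $2\to1$, with mean-zero errors, that satisfy (3), (N) and (M).*

### Estimation

The exponential rate of graph recovery in [7] survives on compact nonparametric classes. We give the DAG the discrete topology, the weights the usual topology, and the laws the weak topology.

**Corollary 4.** *Let $\mathcal K$ be a compact family of models (2) on connected DAGs with $d\ge3$ nodes. Suppose that each DAG equals its minimum DAG and that all errors satisfy (N). Then some estimator based on $n$ independent observations returns the wrong DAG with probability at most $Ce^{-cn}$, uniformly on $\mathcal K$, for constants $C,c>0$.*

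In the standard max-stable case there is an explicit procedure.

**Theorem 5.** *Let $X$ be recursive max-linear on any DAG with at least one edge. Let*
$$\mathbb P(Z_\ell\le z)=\exp\big(-e^{-(z-m_\ell)/\sigma}\big),$$
*with $\sigma>0$ and the $m_\ell$ unknown. Let the errors have mean zero and finite fourth moments. Then the estimator of Section 7 has the following properties.*

1. *With probability tending to one, it returns the minimum DAG and the set of finite entries of $b$.*
2. *On those entries, $\sqrt n(\hat b-b,\ \hat\sigma-\sigma)$ converges to a centred normal law.*

*The estimator uses $O(d^2)$ sample moments and solves $O(d^3)$ monotone scalar equations. The rate $n^{-1/2}$ for $b$ cannot be improved.*

### Outline of the identifiability proof

Noise hides the ties $X_j-X_i=c$. Nevertheless, we show that one can condition on a tie at the level of distributions, and that doing so removes the error from $X_i$ (Lemma 6). Sending $X_i$ to infinity then determines the error at a third node, up to convolution with finitely supported measures (Lemma 9). This property spreads through the graph (Lemma 7). Finally, the finitely supported measures must agree up to translation (Lemma 8).

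## 3. Preliminaries

Let $\nu_i$ be the law of $\varepsilon_i$ and $a_i$ its characteristic function. Let $\phi,\phi_i,\phi_{ij}$ be the characteristic functions of $X$, $X_i$ and $(X_i,X_j)$. Tildes always refer to the second model. Equation (3) reads
$$\phi(t)\prod_ia_i(t_i)=\tilde\phi(t)\prod_i\tilde a_i(t_i).\tag{4}$$

**Reduction to (N).** We use analytic continuation as in [5]. Near the origin, dividing (4) by its marginal versions gives
$$\phi(t)\prod_i\tilde\phi_i(t_i)=\tilde\phi(t)\prod_i\phi_i(t_i).$$
Under (M) both sides are real analytic, so this holds everywhere. It is an instance of (4) with error characteristic functions $\tilde\phi_i$ and $\phi_i$, which have isolated zeros. Theorem 2 under (N) therefore gives $\tilde X\overset d=X+h$. The identity $\phi_ia_i=\tilde\phi_i\tilde a_i$ then gives the claim about the original errors.

Through Section 5 we assume (N). Finite products of shifts and reflections of the $a_i,\tilde a_i$ are then nonzero on a dense set. They can therefore be cancelled from identities between continuous functions.

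**Pairs.** Fix $i\ne j$. Let $\mathcal A$ be the set of values of $b_{\ell j}-b_{\ell i}$ over the common factors. For $c\in\mathcal A$, let $G_c$ be the distribution function of the maximum of $b_{\ell i}+Z_\ell$ over the common factors with that value. The distribution function of $(X_i,X_j)$ is
$$F(x,y)=U(x)V(y)\prod_{c\in\mathcal A}G_c\big(x\wedge(y-c)\big).\tag{5}$$
Each of $U,V$ is either identically $1$ or a continuous, strictly increasing distribution function. With $F_1,F_2$ the margins of $F$, we have
$$\Gamma(x,y):=F(x,y)-F_1(x)F_2(y)=F(x,y)\Big[1-\prod_{c\in\mathcal A}G_c\big(x\vee(y-c)\big)\Big].\tag{6}$$
Thus $X_i$ and $X_j$ are dependent exactly when $i\sim j$. By (4),
$$(\phi_{ij}-\phi_i\phi_j)a_ia_j=(\tilde\phi_{ij}-\tilde\phi_i\tilde\phi_j)\tilde a_i\tilde a_j,$$
so **the two models have the same dependence graph**.

The difference of two distinct factors has no atoms. Hence the atoms of $X_j-X_i$ are exactly the points of $\mathcal A$. Up to a null set, $X_j-X_i=c$ means that one factor with $b_{\ell j}-b_{\ell i}=c$ attains both maxima.

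Call a probability measure *simple* if its support is finite, and write $p_r=p(\{r\})$. Call node $k$ *pinned* if
$$q*\nu_k=\tilde q*\tilde\nu_k\quad\text{for some simple }q,\tilde q.$$
We write $(p\otimes q)*F(x,y)=\iint F(x-r,y-s)\,p(dr)\,q(ds)$.

## 4. Three lemmas

The first lemma extends Kotlarski's lemma to variables that agree, up to a constant, only with positive probability. It does not use max-linearity.

**Lemma 6 (conditioning on a hidden tie).** *Assume (3) and (N), and let $i,j,k$ be distinct. Suppose that $X_j-X_i$ and $\tilde X_j-\tilde X_i$ have finite nonempty sets of atoms, with largest elements $c$ and $\tilde c$. Put $T=\{X_j-X_i=c\}$ and $\tilde T=\{\tilde X_j-\tilde X_i=\tilde c\}$. Then for some $h\in\mathbb R$,*
$$\mathcal L(X_i+h,\,Y_k\mid T)=\mathcal L(\tilde X_i,\,\tilde Y_k\mid\tilde T).$$

*Proof.* Define
$$H(u,z;t)=\mathbb E\,e^{\mathrm i[uX_i+zY_k+t(X_j-X_i)]},\qquad M(u,z)=\mathbb E\big[e^{\mathrm i(uX_i+zY_k)}\mid T\big].$$
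The characteristic function of $(Y_i,Y_j,Y_k)$ at $(u-t,t,z)$ is
$$H(u,z;t)\,a_i(u-t)a_j(t)=\tilde H(u,z;t)\,\tilde a_i(u-t)\tilde a_j(t).\tag{7}$$
Fix $v_1,\dots,v_n$ with sum $u$. Put $t_0=t$ and $t_r=t+v_1+\dots+v_r$. Consider two lists of arguments for $(a_i,a_j)$:
$$(-t_0,t_n),\ (-t_1,t_1),\dots,(-t_{n-1},t_{n-1})\qquad\text{and}\qquad(-t_0,t_1),\dots,(-t_{n-1},t_n).$$
They have the same first coordinates and, up to order, the same second coordinates.

Multiply the equations (7) for the first list by those for the second list with their sides exchanged. Use third argument $z$ at the first point of the first list, and $0$ elsewhere. The error terms cancel, leaving
$$H(u,z;t_n)\prod_{r=1}^{n-1}H(0,0;t_r)\prod_{r=1}^n\tilde H(v_r,0;t_r)
=\tilde H(u,z;t_n)\prod_{r=1}^{n-1}\tilde H(0,0;t_r)\prod_{r=1}^nH(v_r,0;t_r)$$
for all $t$.

For fixed $u,z,w$, the function $t\mapsto H(u,z;t+w)$ is the Fourier transform of a finite complex measure. That measure has no atom above $c$, and its mass at $c$ is $e^{\mathrm iwc}\,\mathbb P(T)M(u,z)$. The last display is therefore an equality between two convolutions. The mass of each at $n(c+\tilde c)$ is the product of the masses of its factors at $c$ or $\tilde c$. The phases and probabilities are the same on both sides, so
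$$M(u,z)\prod_{r=1}^n\tilde M(v_r,0)=\tilde M(u,z)\prod_{r=1}^nM(v_r,0).\tag{8}$$

Near $0$, the function $\chi(v)=\tilde M(v,0)/M(v,0)$ is continuous, with $\chi(0)=1$ and $\chi(-v)=\overline{\chi(v)}$. By (8) it satisfies $\chi(v+v')=\chi(v)\chi(v')$. Hence $\chi(v)=e^{\mathrm ihv}$ near $0$ for some real $h$. For arbitrary $(u,z)$, take $v_r=u/n$ with $n$ large in (8). This gives $\tilde M(u,z)=e^{\mathrm ihu}M(u,z)$. ∎

In the next two lemmas, $F$ and $\tilde F$ are any functions of the form (5) with $\mathcal A,\tilde{\mathcal A}\ne\emptyset$.

**Lemma 7 (propagation).** *Let $p,\tilde p$ be simple and let $\nu,\tilde\nu$ be probability measures. If*
$$(p\otimes\nu)*F=(\tilde p\otimes\tilde\nu)*\tilde F,$$
*then $q*\nu=\tilde q*\tilde\nu$ for some simple $q,\tilde q$.*

*Proof.* The margins satisfy $p*F_1=\tilde p*\tilde F_1$ and $\nu*F_2=\tilde\nu*\tilde F_2$. Hence
$$(p\otimes\nu)*\Gamma=(\tilde p\otimes\tilde\nu)*\tilde\Gamma.\tag{9}$$
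Put $R=\log F_1$ and $R_c=\log G_c$. For fixed $y$, equations (5) and (6) give
$$0\le\Gamma(x,y)\le-\sum_cR_c(x),\qquad
-d_x\Gamma=F\sum_c\mathbf 1\{y<x+c\}\,dR_c(x)-\Gamma\,dR(x).\tag{10}$$

We first find intervals on which the last term is negligible. Define measures
$$\tau=p*\sum_cdR_c+\tilde p*\sum_cd\tilde R_c,\qquad\omega=p*dR+\tilde p*d\tilde R.$$
Both are atomless, have full support, and are finite on right half-lines. Let $\bar\tau(x)=\tau((x,\infty))$. For each $n$ there is an interval $I_n=(x_n,x_n']$ with $x_n\ge n$ and $0<x_n'-x_n\le1/n$ such that
$$\int_{I_n}\bar\tau\,d\omega\le\tau(I_n)/n.\tag{11}$$
Otherwise we would have $\bar\tau\,d\omega\ge d\tau/n$ on $(n,\infty)$, and so $\omega((n,\infty))\ge n^{-1}\int_n^\infty d\tau/\bar\tau=\infty$.

Set
$$D_n(w)=\frac1{\tau(I_n)}\sum_rp_r\big[\Gamma(x_n-r,x_n+w)-\Gamma(x_n'-r,x_n+w)\big],$$
and define $\tilde D_n$ in the same way. By (9), $\nu*D_n=\tilde\nu*\tilde D_n$.

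For $r$ in the support of $p$, (10) gives $\Gamma(x-r,y)\le\bar\tau(x)/p_r$. So (10) and (11) yield, uniformly in $w$,
$$D_n(w)=\sum_{r,c}\frac{p_r}{\tau(I_n)}\int_{I_n-r}F(x,x_n+w)\,\mathbf 1\{x_n+w<x+c\}\,dR_c(x)+O(1/n).$$
Pass to a subsequence along which the limits
$$\rho_{r,c}=\lim_n\frac{p_r}{\tau(I_n)}\int_{I_n-r}dR_c$$
and their tilde versions exist. Put $q=\sum\rho_{r,c}\,\delta_{c-r}$, and define $\tilde q$ likewise. By the definition of $\tau$, their total masses add up to $1$.

The functions $D_n$ are uniformly bounded, and $D_n(w)\to q((w,\infty))$ for all but finitely many $w$. The same holds with tildes. By dominated convergence, $q*\nu$ and $\tilde q*\tilde\nu$ give the same mass to $(w,\infty)$ for all but countably many $w$. They are therefore equal. In particular, $q$ and $\tilde q$ both have mass $1/2$, and we multiply them by $2$. ∎

**Lemma 8 (rigidity).** *If $p,\tilde p,q,\tilde q$ are simple and*
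$$(p\otimes q)*F=(\tilde p\otimes\tilde q)*\tilde F,$$
*then $\tilde p$ is a translate of $p$.*

*Proof.* Translate the four measures, compensating in $F$ and $\tilde F$, so that
$$\min\operatorname{supp}p=\min\operatorname{supp}\tilde p=0=\max\operatorname{supp}q=\max\operatorname{supp}\tilde q.$$
Let $c=\max\mathcal A$ and $G=G_c$. By (5), the function
$$Q(x,y)=F_1(x)V(y)-F(x,y)$$
is positive when $y-x<c$ and zero otherwise.

For fixed $y$ and sufficiently negative $x$, the hypothesis therefore reads
$$(p*F_1)(x)\,(q*V)(y)=(\tilde p*\tilde F_1)(x)\,(\tilde q*\tilde V)(y).$$
Since $p*F_1=\tilde p*\tilde F_1>0$, we obtain $q*V=\tilde q*\tilde V$. It follows that
$$(p\otimes q)*Q=(\tilde p\otimes\tilde q)*\tilde Q.\tag{12}$$

The left side of (12) is a sum of terms $p_rq_sQ(x-r,y-s)$ with $r\ge0\ge s$. Such a term is positive exactly when $y-x<c-(r-s)$. So the left side is positive exactly when $y-x<c$, and similarly the right side is positive exactly when $y-x<\tilde c$. Hence $c=\tilde c$. After a common shift of the second coordinate, we may take $c=0$.

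Choose $\eta>0$ smaller than all gaps in $\mathcal A$, in $\tilde{\mathcal A}$, and in the four supports. For $0<x-y<\eta$, only the terms with $r=s=0$ contribute to (12), which becomes
$$p_0q_0V(y)\Big[F_1(x)-G(y)\frac{F_1(x)}{G(x)}\Big]
=\tilde p_0\tilde q_0\tilde V(y)\Big[\tilde F_1(x)-\tilde G(y)\frac{\tilde F_1(x)}{\tilde G(x)}\Big].$$
Given $x_0$, use this equation for two distinct values of $y$ in $(x_0-\eta,x_0)$. Since $\tilde G$ is strictly increasing, the two equations can be solved for $\tilde F_1$ and $\tilde F_1/\tilde G$. Near $x_0$ we get
$$\frac{\tilde F_1}{F_1}=\alpha+\frac\beta G,\qquad\frac{\tilde F_1}{F_1\tilde G}=\alpha'+\frac{\beta'}G$$
with constant coefficients.

The functions $1$ and $1/G$ are linearly independent on every interval. So the coefficients agree on overlapping neighbourhoods, and both identities hold on all of $\mathbb R$. They imply
$$\alpha G+\beta=\tilde G\,(\alpha'G+\beta').$$
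Letting $x\to-\infty$ gives $\beta=0$. Thus $\tilde F_1=\alpha F_1$, and letting $x\to\infty$ gives $\alpha=1$.

Now $p*F_1=\tilde p*F_1$. The characteristic functions of $p$ and $\tilde p$ therefore agree near $0$. They are entire, so $p=\tilde p$. ∎

## 5. Proof of identifiability

**Lemma 9.** *Under the assumptions of Theorem 2, some node is pinned.*

*Proof.* Let $i\sim j$, and let $k$ be a third node adjacent to $i$ or $j$. We choose this triple in Step 4. Translate coordinates $i$ and $j$ in both models, compensating in the errors, so that Lemma 6 holds with $c=\tilde c=h=0$.

*Step 1: the conditional law on the tie.* Let $L$ be the set of leading factors of $(i,j)$. Up to a null set, $T$ is the event that $X_i\vee X_j$ is attained by a factor in $L$. Put
$$J(x,y)=\mathbb P(X_i\vee X_j\le x,\ X_k\le y).$$
For $\ell\in L$, put
$$R_\ell(x)=\log\mathbb P(b_{\ell i}+Z_\ell\le x),\qquad s_\ell=b_{\ell k}-b_{\ell i}\in[-\infty,\infty).$$
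Conditioning on the factor that attains the maximum gives
$$\mathbb P(T,\ X_i\in dx,\ X_k\le y)=J(x,y)\sum_{\ell\in L}\mathbf 1\{x+s_\ell\le y\}\,dR_\ell(x).$$
Thus $\mu=\mathcal L(X_i\mid T)$ is equivalent to $\sum_{\ell\in L}dR_\ell$ and has full support. Let $\pi_\ell$ be the density of $dR_\ell$ with respect to this sum. Given $T$ and $X_i=x$, the distribution function of $X_k$ is
$$K_x(y)=\frac{J(x,y)}{J(x,\infty)}\sum_{\ell\in L}\pi_\ell(x)\,\mathbf 1\{x+s_\ell\le y\}.\tag{13}$$
By Lemma 6, $\mu=\tilde\mu$, and
$$\nu_k*K_x=\tilde\nu_k*\tilde K_x\tag{14}$$
for all $x$ in a set $E$ of full $\mu$-measure. We may assume that $\pi(x)$ and $\tilde\pi(x)$ are probability vectors for $x\in E$.

*Step 2: node $k$ is pinned if the factors in $L$ have comparable tails, as in (R), and some $\ell\in L$ loads on $k$.*

The function $\pi_\ell(x)$ cannot tend to $0$ as $x\to\infty$ in $E$. If it did, integration would give $|R_\ell(x)|=o\big(\sum_{m\in L}|R_m(x)|\big)$. This contradicts comparability, because $|R_m(x)|$ is asymptotic to $\mathbb P(b_{mi}+Z_m>x)$.

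Choose $x_n\to\infty$ in $E$ such that $\pi(x_n)\to\pi^*$ and $\tilde\pi(x_n)\to\tilde\pi^*$, with $\pi^*_\ell>0$. By (13), for every $w$,
$$1-K_{x_n}(x_n+w)\to q((w,\infty)),\qquad q=\sum_{m\in L:\ s_m>-\infty}\pi_m^*\,\delta_{s_m}\ne0.$$
The analogous limit with tildes defines $\tilde q$. Dominated convergence in (14) gives $q*\nu_k=\tilde q*\tilde\nu_k$. The masses of $q$ and $\tilde q$ are then equal, and we normalize them.

*Step 3: node $k$ is pinned if no leading factor of $(i,j)$ loads on $k$, in either model.*

In this case $K_x(y)=J(x,y)/J(x,\infty)$, and likewise with tildes. By continuity, (14) holds for every $x$. Put
$$F(x,y)=J(x,y)\tilde J(x,\infty),\qquad\tilde F(x,y)=\tilde J(x,y)J(x,\infty).$$
The pair $(X_i\vee X_j,X_k)$ is max-linear and has a common factor, and the same is true with tildes. So $F$ and $\tilde F$ have the form (5) with $\mathcal A,\tilde{\mathcal A}\ne\emptyset$. Equation (14) says that
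$$(\delta_0\otimes\nu_k)*F=(\delta_0\otimes\tilde\nu_k)*\tilde F,$$
and Lemma 7 applies.

*Step 4: choice of the triple.* Suppose first that the dependence graph is not complete. Since it is connected, there are distinct nodes with $i\sim j\sim k$ and $i\not\sim k$. In neither model does a factor load on both $i$ and $k$, so Step 3 applies.

Suppose now that the graph is complete. Take $(i,j)$ from (R) and any third node $k$. If a leading factor of $X$ loads on $k$, Step 2 applies. Otherwise we show that no leading factor of $\tilde X$ loads on $k$, so that Step 3 applies.

A leading factor loads on $k$ exactly when $\mathcal L(X_k-X_i\mid T)$ has an atom. Indeed, such a factor attains all three maxima with positive probability. If there is no such factor, then on $T$ the variables $X_i$ and $X_k$ are attained by distinct factors.

Let $\kappa$ be the characteristic function of this conditional law, and $\psi_{ij}$ that of $X_j-X_i$. On the dense set where no $a_m,\tilde a_m$ vanishes, put $r_m=|a_m/\tilde a_m|$. Lemma 6 gives $|\tilde\kappa|=r_k|\kappa|$. Equation (4) gives $|\tilde\psi_{ij}|=r_ir_j|\psi_{ij}|$, and similarly for the other two pairs. Consequently,
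$$|\kappa|^4\,|\psi_{ij}\tilde\psi_{ik}\tilde\psi_{jk}|^2=|\tilde\kappa|^4\,|\tilde\psi_{ij}\psi_{ik}\psi_{jk}|^2$$
on that set, and hence everywhere.

Both sides are characteristic functions of convolutions of probability measures. Such a convolution has an atom if and only if each of its factors does. All six differences have atoms, because $i,j,k$ are pairwise adjacent. So the law belonging to $\kappa$ has an atom if and only if the law belonging to $\tilde\kappa$ does. ∎

**Proof of Theorem 2.** Suppose that $i$ is pinned, say $q_i*\nu_i=\tilde q_i*\tilde\nu_i$, and let $j\sim i$. Let $F,\tilde F$ be the distribution functions of the pair $(i,j)$ in the two models. Multiply the bivariate version of (4) by the characteristic function of $\tilde q_i$ and cancel $a_i$. This gives
$$(\tilde q_i\otimes\nu_j)*F=(q_i\otimes\tilde\nu_j)*\tilde F.$$
By Lemma 7, node $j$ is pinned. By Lemma 9 and connectedness, every node is pinned.

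For $i\sim j$, the same cancellation in both coordinates gives
$$(\tilde q_i\otimes\tilde q_j)*F=(q_i\otimes q_j)*\tilde F.$$
By Lemma 8, $\tilde q_i=q_i*\delta_{h_i}$ for some $h_i$. Every node has a neighbour, so this holds for all $i$. The characteristic function of $q_i$ has isolated zeros, and therefore $\nu_i=\delta_{h_i}*\tilde\nu_i$. Cancelling the errors in (4) gives $\tilde X\overset d=X+h$.

It remains to recover the factors from the law of $X$. We use the exponent measure [14, Chapter 5]. Let $\Lambda_\ell$ be the image of the measure $d\log\mathbb P(Z_\ell\le z)$ under $z\mapsto b_{\ell\cdot}+z\mathbf 1$. Let $\Lambda=\sum_\ell\Lambda_\ell$, a measure on $[-\infty,\infty)^d$ with the point $(-\infty,\dots,-\infty)$ removed. Then
$$\Lambda\{y\not\le x\}=-\log\mathbb P(X\le x).$$
These values determine $\Lambda$, because
$$\Lambda\{y\le x,\ y\not\le x'\}=\Lambda\{y\not\le x\wedge x'\}-\Lambda\{y\not\le x\}.$$
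The lines $b_{\ell\cdot}+\mathbb R\mathbf 1$ are disjoint, and $\Lambda$ charges every segment of each. So $\Lambda$ determines the lines and each $\Lambda_\ell$. Applying this to $X+h$ and $\tilde X$ proves the last assertion. ∎

**Proof of Theorem 1.** Nodes adjacent in the DAG share a factor, so the dependence graph is connected. A source and one of its children share exactly one factor, so (R) holds. Theorem 2 gives $\tilde X\overset d=X+h$ and $\tilde\varepsilon\overset d=\varepsilon-h$.

The vector $X+h$ is recursive max-linear, with coefficients $b_{ji}+h_i-h_j$ and innovations $Z_i+h_i$. It has the same minimum DAG as $X$. The noise-free result [7, Theorem 3.1] completes the proof. ∎

**Proof of Corollary 4.** The law of $Y$ depends weakly continuously on the model, and its distribution function is continuous. By Pólya's theorem, that distribution function depends continuously on the model in the supremum norm.

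The finitely many DAGs thus give compact sets of distribution functions. These sets are disjoint by Theorem 1, so they are at positive distance from each other. Select the set closest to the empirical distribution function. The claim follows from the multivariate Dvoretzky–Kiefer–Wolfowitz inequality [10], which states that $\mathbb P(\|\hat F_n-F\|_\infty>t)\le C_de^{-nt^2}$ for all $F$, $n$ and $t>0$. ∎

## 6. Two nodes do not suffice

**Proof of Proposition 3.** Take three independent positive variables:

* $V_1$, with density proportional to $[v(1+v)]^{-2/3}$;
* $V_2$, with $\mathbb P(V_2>v)=(1+v)^{-1/3}$;
* $\beta$, with the $\mathrm{Beta}(2/3,1/3)$ law.

Put $Z_i=-\log V_i$ and $X=(Z_1,Z_1\vee Z_2)$. Let $W=(V_1\wedge V_2)\beta$.

For fixed $m>0$, the variable $m\beta$ has density $Cw^{-1/3}(m-w)^{-2/3}$ on $(0,m)$, where $C$ does not depend on $m$. So, given $V_1=v$, the density of $W$ on $(0,v)$ is
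$$Cw^{-1/3}\Big[\frac{(v-w)^{-2/3}}{(1+v)^{1/3}}+\frac13\int_w^v\frac{(m-w)^{-2/3}}{(1+m)^{4/3}}\,dm\Big].$$
The second term in the bracket equals $\frac1{1+w}\big(\frac{v-w}{1+v}\big)^{1/3}$. The bracket is therefore
$$\frac{(1+v)^{2/3}(v-w)^{-2/3}}{1+w}.$$

Multiply by the density of $V_1$ and change variables to $r=w/v$. The joint density of $W$ and $\rho=W/V_1$ is proportional to
$$\frac{w^{-2/3}}{1+w}\cdot r^{-2/3}(1-r)^{-2/3},\qquad w>0,\quad 0<r<1.$$
Hence $\rho$ is independent of $W$ and has the $\mathrm{Beta}(1/3,1/3)$ law.

Let $\rho'$ be a copy of $\rho$, independent of everything else. Put $\varepsilon_1=0$ and $\varepsilon_2=\log\rho'-\log\beta$. Then
$$X+\varepsilon=(\log\rho-\log W,\ \log\rho'-\log W).$$
This vector is exchangeable. Exchanging the two nodes therefore gives a model on $2\to1$ with the same observed law.

The variables $X_i$ and $\varepsilon_i$ have exponential moments, so (M) and (N) hold. Moving the constant $\mathbb E\varepsilon_2$ into $X_2$ centres the errors. ∎

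## 7. Estimation: proof of Theorem 5

We recover the coefficients row by row, as is done from tail dependence in the noise-free case [8]. Here we use two moments that noise cannot change. The covariance determines each coefficient, and a third moment determines the causal order.

### 7.1 Two noise-free moments

Put
$$\mu_i=\sigma\log\sum_\ell e^{(b_{\ell i}+m_\ell)/\sigma},\qquad\theta_{\ell i}=e^{(b_{\ell i}+m_\ell-\mu_i)/\sigma}.$$
Then $\sum_\ell\theta_{\ell i}=1$, and $X_i$ is Gumbel with location $\mu_i$ and scale $\sigma$. Consequently,
$$b_{\ell i}=\sigma\log(\theta_{\ell i}/\theta_{\ell\ell})+\mathbb EY_i-\mathbb EY_\ell.\tag{15}$$

Write $\bar Y_i=Y_i-\mathbb EY_i$. For $i\ne j$, define
$$C_{ij}=\mathbb E[\bar Y_i\bar Y_j],\qquad S_{ij}=\tfrac12\,\mathbb E[\bar Y_i\bar Y_j(\bar Y_i-\bar Y_j)].$$
By independence, these moments are unchanged if $Y$ is replaced by $X$. Also define
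$$N_{ij}(w)=\sum_\ell\min(\theta_{\ell i},\theta_{\ell j}e^w),\qquad
I_r[N]=\int_{\mathbb R}w^r\log\frac{1+e^w}{1+e^w-N(w)}\,dw.$$
We claim that
$$C_{ij}=\sigma^2I_0[N_{ij}],\qquad S_{ij}=\sigma^3I_1[N_{ij}].\tag{16}$$

Hoeffding's identity $\operatorname{Cov}(f(X_i),g(X_j))=\iint f'(x)g'(y)\,\Gamma(x,y)\,dx\,dy$ gives
$$C_{ij}=\iint\Gamma\,dx\,dy,\qquad S_{ij}=\iint(x-\mu_i-y+\mu_j)\,\Gamma\,dx\,dy.$$
At $x=\mu_i+\sigma s$ and $y=\mu_j+\sigma(s-w)$, we have
$$\Gamma=\exp\{-e^{-s}(1+e^w-N_{ij}(w))\}-\exp\{-e^{-s}(1+e^w)\}.$$
Integrating in $s$ by Frullani's formula proves (16).

### 7.2 Recovering the scale

If $i$ is a source, then $N_{ij}(w)=\min(1,te^w)$ with $t=\theta_{ij}\in[0,1)$. Let $f_r(t)=I_r[\min(1,te^w)]$. These functions are continuous on $[0,1]$ and vanish at $0$. Also $f_1(1)=0$ by symmetry. For $0<t<1$,
$$f_r'(t)=\int_0^{1/t}\frac{(\log z)^r}{1+(1-t)z}\,dz.$$
Put $\lambda=-\log t$ and substitute $1+(1-t)z=e^{\lambda u}$. This gives
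$$f_0'(t)=\frac\lambda{1-t}>0,\qquad
\frac{f_1'(t)}{f_0'(t)}=\int_0^1\log\Big(\frac{e^{\lambda u}-1}{\lambda}\cdot\frac\lambda{1-e^{-\lambda}}\Big)\,du.$$

Both factors inside the logarithm increase strictly with $\lambda$. So $f_1'/f_0'$ decreases strictly with $t$. It follows that $f_1/f_0>f_1'/f_0'$, and hence that $(f_1/f_0)'<0$. Since $f_1(1)=0$, we get $f_1>0$ on $(0,1)$. Therefore
$$\Psi=f_1/f_0^{3/2}$$
has a strictly negative derivative on $(0,1)$.

A node $i$ is a source if and only if $S_{ik}\ge0$ for all $k\ne i$. Necessity follows from $f_1\ge0$. Conversely, a non-source $i$ has a source ancestor $k$, and then $S_{ik}=-S_{ki}<0$.

Take the lexicographically first pair $(i,j)$ such that $i$ is a source and $C_{ij}>0$. Such a pair exists because the DAG has an edge. Then
$$t=\Psi^{-1}\big(S_{ij}/C_{ij}^{3/2}\big),\qquad\sigma^2=C_{ij}/f_0(t).\tag{17}$$

### 7.3 Recovering the order and the coefficients

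Suppose that the rows $\theta_{\ell\cdot}$ are known for $\ell\in\Pi$, where $\Pi$ contains all ancestors of its members. We start with $\Pi=\emptyset$. For $j\notin\Pi$, put
$$u_j=1-\sum_{\ell\in\Pi}\theta_{\ell j}>0.$$
For distinct $i,j\notin\Pi$ and $0\le t\le u_j$, put
$$N^t_{ij}(w)=\sum_{\ell\in\Pi}\min(\theta_{\ell i},\theta_{\ell j}e^w)+\min(u_i,te^w).$$
For $t>0$,
$$\partial_tI_0[N_{ij}^t]\ge\int_{-\infty}^{\log(u_i/t)}\frac{e^w}{1+e^w}\,dw\ge\log(1+u_i)>0.\tag{18}$$
So $|\sigma^2I_0[N_{ij}^t]-C_{ij}|$ has a unique minimizer $t_{ij}\in[0,u_j]$. Define
$$\Delta_i=\max_{j\notin\Pi\cup\{i\}}\big|\sigma^3I_1[N_{ij}^{t_{ij}}]-S_{ij}\big|,$$
where an empty maximum is $0$.

**Lemma 10.** *We have $\Delta_i=0$ if and only if all proper ancestors of $i$ lie in $\Pi$. In that case $\theta_{ii}=u_i$, and $t_{ij}=\theta_{ij}<u_j$ for $j\notin\Pi\cup\{i\}$.*

*Proof.* Suppose that all proper ancestors of $i$ lie in $\Pi$. Then the only factor outside $\Pi$ that loads on $i$ is $i$ itself. Hence $\theta_{ii}=u_i$ and $N_{ij}=N_{ij}^{\theta_{ij}}$. Also $\theta_{ij}\le u_j-\theta_{jj}<u_j$. The claims follow from (16) and (18).

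Otherwise, choose a proper ancestor $j\notin\Pi$ of $i$ whose own proper ancestors all lie in $\Pi$. Then
$$N_{ij}=N_{ij}^0+\min(\theta_{ji},u_je^w),\qquad0<\theta_{ji}<u_i.$$
This function lies between $N_{ij}^0$ and $N_{ij}^{u_j}$ and equals neither. So $t=t_{ij}$ lies in $(0,u_j)$, and $I_0[N^t_{ij}]=I_0[N_{ij}]$.

The difference
$$N^t_{ij}-N_{ij}=\min(u_i,te^w)-\min(\theta_{ji},u_je^w)$$
is negative for $w<w_0:=\log(\theta_{ji}/t)$ and positive for $w>w_0$. Therefore
$$I_1[N^t_{ij}]-I_1[N_{ij}]=\int(w-w_0)\log\frac{1+e^w-N_{ij}(w)}{1+e^w-N^t_{ij}(w)}\,dw>0,$$
and $\Delta_i>0$. ∎

Add to $\Pi$ the smallest $i$ with $\Delta_i=0$. Lemma 10 gives its row, with $\theta_{ij}=0$ for the nodes $j$ already in $\Pi$. After $d$ rounds we know $\theta$, and (15) gives $b$.

### 7.4 The estimator

Run the procedure above on sample moments. Put $\eta_n=n^{-1/4}$ and make four changes.

1. In (17), use the first pair with $\hat C_{ij}>\eta_n$ and $\min_k\hat S_{ik}\ge-\eta_n$.
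2. Before computing $\hat\Delta_i$, replace every $\hat t_{ij}\le\eta_n$ by $0$.
3. In each round, select the smallest $i$ with $\hat\Delta_i\le\eta_n$.
4. Output the edge $j\to i$ if $\hat b_{ji}>\eta_n+\max_{k\ne i,j}(\hat b_{jk}+\hat b_{ki})$.

If a step is undefined, output anything.

The variables $Y_i$, $Y_i^2$, $Y_iY_j$ and $Y_i^2Y_j$, for $i\ne j$, have finite variances. Hence the sample means, $\hat C$ and $\hat S$ are jointly asymptotically normal at rate $\sqrt n$. With probability tending to one, rule 1 selects the same pair as Section 7.2. Since $\Psi'<0$, the estimate $\hat\sigma$ is then a $C^1$ function of the sample moments near their true values.

For $N=\sum_\ell\min(\alpha_\ell,\beta_\ell e^w)$, the integrals $I_0[N]$ and $I_1[N]$ are $C^1$ functions of positive coefficients with $\sum\alpha_\ell<3/2$ and $\sum\beta_\ell<3/2$. This follows by differentiating under the integral, using $1+e^w-N\ge\frac12\max(1,e^w)$.

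We show by induction over the rounds that, with probability tending to one:

* the selected nodes are those of Section 7.3;
* all zero entries of the completed rows are estimated as zero;
* the other entries of those rows are fixed $C^1$ functions of the sample moments, and these functions give the true entries at the true moments.

Assume this for the rounds completed so far. Consider first a node $i$ whose proper ancestors lie in $\Pi$. If $\theta_{ij}>0$, then $t_{ij}$ is interior. By (18) and the implicit function theorem, $\hat t_{ij}$ is a $C^1$ function of the moments. If $\theta_{ij}=0$, then
$$\hat C_{ij}-\hat\sigma^2I_0[\hat N^0_{ij}]=O_P(n^{-1/2}).$$
By (18), $\hat t_{ij}=O_P(n^{-1/2})$, so rule 2 sets it to zero with probability tending to one. It follows that $\hat\Delta_i=O_P(n^{-1/2})$.

For any other node $i\notin\Pi$, the ancestor $j$ in the proof of Lemma 10 has an interior $t_{ij}$. So $\hat t_{ij}$ is consistent, and $\hat\Delta_i$ exceeds a positive constant with probability tending to one. Rule 3 therefore selects the correct node, which completes the induction.

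Equation (15) and the delta method now give asymptotic normality. Since $n^{-1/2}=o(\eta_n)$ and $\eta_n\to0$, rule 4 recovers the minimum DAG. There are $d$ rounds, each with at most $d^2$ scalar equations.

**Optimality.** Take standard normal errors, and increase the weight of one edge $j\to i$ of the minimum DAG by $\delta$. This increases $b_{ji}$ by $\delta$. With the innovations held fixed, it moves each coordinate of $X$ by at most $\delta$. By convexity, the Kullback–Leibler divergence between the two laws of the sample is at most $nd\delta^2/2$. Taking $\delta=(nd)^{-1/2}$, Le Cam's two-point bound shows that no estimator has error $o_P(n^{-1/2})$ locally uniformly. ∎

## 8. Scope

All results assume that the errors are independent of each other and of the signal, and that they do not propagate. Theorem 1 has no direct analogue for arbitrary node-specific noise that propagates along the edges. The example of Section 6 has no error at its source, so it is also a model with propagating noise. Attaching descendants to node 2 then gives non-identifiable models of that kind of every size.

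We do not know whether condition (R) can be removed from Theorem 2. We have not classified the exceptional two-node models. The optimal rate for the weights under nonparametric innovations also remains open.

## References

1. M. Adams, K. Ferry, R. Yoshida. Inference for max-linear Bayesian networks with noise. arXiv:2505.00229.
2. S. Asenova, J. Segers. Max-linear graphical models with heavy-tailed factors on trees of transitive tournaments. arXiv:2209.14938.
3. J. Buck, C. Klüppelberg. Recursive max-linear models with propagating noise. *Electron. J. Stat.* 15 (2021). arXiv:2003.00362.
4. H. Dai, P. Spirtes, K. Zhang. Independence testing-based approach to causal discovery under measurement error and linear non-Gaussian models. arXiv:2210.11021.
5. É. Gassiat, S. Le Corff, L. Lehéricy. Deconvolution with unknown noise distribution is possible for multivariate signals. *Ann. Statist.* 50 (2022). arXiv:2006.14226.
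6. N. Gissibl, C. Klüppelberg. Max-linear models on directed acyclic graphs. *Bernoulli* 24 (2018).
7. N. Gissibl, C. Klüppelberg, S. Lauritzen. Identifiability and estimation of recursive max-linear models. *Scand. J. Stat.* 48 (2021). Theorem numbers refer to arXiv:1901.03556.
8. N. Gissibl, C. Klüppelberg, M. Otto. Tail dependence of recursive max-linear models with regularly varying noise variables. arXiv:1701.07351.
9. N. Gnecco, N. Meinshausen, J. Peters, S. Engelke. Causal discovery in heavy-tailed models. *Ann. Statist.* 49 (2021).
10. J. Kiefer. On large deviations of the empiric d.f. of vector chance variables and a law of the iterated logarithm. *Pacific J. Math.* 11 (1961).
11. C. Klüppelberg, M. Krali. Estimating an extreme Bayesian network via scalings. *J. Multivariate Anal.* 181 (2021).
12. I. Kotlarski. On characterizing the gamma and the normal distribution. *Pacific J. Math.* 20 (1967).
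13. M. Krali, A. C. Davison, C. Klüppelberg. Heavy-tailed max-linear structural equation models in networks with hidden nodes. Preprint (2023).
14. S. I. Resnick. *Extreme Values, Regular Variation, and Point Processes.* Springer, 1987.
15. S. M. Schennach, Y. Hu. Nonparametric identification and semiparametric estimation of classical measurement error models without side information. *J. Amer. Statist. Assoc.* 108 (2013).
16. N. M. Tran, J. Buck, C. Klüppelberg. Estimating a directed tree for extremes. *J. R. Stat. Soc. B* 86 (2024). arXiv:2102.06197.
17. K. Zhang, M. Gong, J. Ramsey, K. Batmanghelich, P. Spirtes, C. Glymour. Causal discovery with linear non-Gaussian models under measurement error: structural identifiability results. *UAI* (2018).
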